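# Identification and Optimal Estimation of Heterogeneity in Short Panels

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a rank condition under which a Gaussian panel of fixed length identifies the joint distribution of unit-specific intercepts, slopes, dynamics and error variances. The covariance matrix can be any analytic function of the heterogeneous parameters. Their distribution can be continuous and can depend arbitrarily on covariates and initial conditions. The condition is necessary and sufficient in affine models, and it yields the exact number of periods needed for ARMA errors around polynomial trends. The result is quantitative. Moments of the parameters are estimable at a polynomial rate, and their distribution at the minimax rate $\log\log N/\log N$. When parameters and covariates are independent, the nonparametric maximum likelihood estimator (NPMLE) attains this rate, and its empirical Bayes (EB) estimates and forecasts have polynomially small regret.

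## 1 Introduction

How much does the persistence of earnings shocks vary across workers? Do workers with volatile earnings also have steep career profiles? Such questions concern the joint distribution of parameters that cannot be estimated accurately for any one worker, because each is observed for only a few years. Whether a large cross section can compensate for a short time series is a basic question in panel econometrics.

We study this question in the model

$$
Y_i=m_0(\delta_i,W_i)+X(\delta_i,W_i)\beta_i+P(\delta_i,W_i)e_i,\qquad e_i\sim\mathcal N(0,I_T). \tag{1}
$$

Here $W_i$ collects regressors and initial conditions, and $\theta_i=(\beta_i,\delta_i)$ is unit specific. When $m_0=0$ and $X$ is free of $\delta_i$, this is the heterogeneous coefficient model of Song, Lee and Ng (2026, SLN hereafter). Allowing $m_0$ and $X$ to depend on $\delta_i$ adds regressions on lagged outcomes.

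SLN identify the distribution of $\theta_i$ when $\delta_i$ takes finitely many values and $\theta_i$ is independent of the covariates. They prove that the NPMLE is consistent and that its regret vanishes, without rates. They leave continuous $\delta_i$, endogenous coefficients and inference for future work.

The first difficulty is that finite support cannot simply be dropped. A continuum of Gaussian densities can be linearly dependent, even on a compact parameter set. Write $\Sigma=PP'$. Our condition asks for one index $u'Y_i$ whose covariances with the outcomes, $\Sigma(\delta_i)u$, determine $\delta_i$ and move in directions that the regressors do not span. Theorem 2 shows that this identifies every distribution of $\theta_i$, and gives a parallel necessary condition. For stationary errors with a rational spectrum, any regular parametrization that a long time series would identify is identified in distribution by a short panel.

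The second difficulty is to make identification stable. Our main result, Theorem 1, constructs for each analytic target $\tau(\theta)$ a statistic of size at most $e^{CL}$ whose bias is at most $e^{-L}$, for any $L\ge1$. The bound holds conditionally on $(\theta_i,W_i)$, so the dependence between them is irrelevant. Theorem 3 derives estimators and confidence intervals for moments, and the minimax rate for the whole distribution. Theorem 4 gives the rate of the NPMLE and of its regret.

The idea is that exponential tilting makes a short panel behave like a long one. After weighting by $\exp(\sqrt k\,u'Y_i)$, the vector $Y_i/\sqrt k$ is normal with mean close to $\Sigma(\delta_i)u$ and covariance $\Sigma(\delta_i)/k$. Bias can then be corrected to exponentially small order in $k$. The weight favors units with large $u'\Sigma(\delta_i)u$, and we undo this distortion in finitely many steps.

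### 1.1 Related Work

Finite Gaussian mixtures are identified by Yakowitz and Spragins (1968), which is the basis of SLN's argument. Bruni and Koch (1985) is often invoked for continuous mixtures with compact support. Section 2 shows that compact support alone is not sufficient. For affine covariance structures, the sufficiency half of our identification theorem follows from uniqueness of Laplace transforms. The new content is the curved case and the quantitative bound.

Arellano and Bonhomme (2012) identify distributions of random coefficients that are conditionally independent of the errors. Chamberlain (2022) and Lee (2026) show that point identification fails in dynamic random coefficient models under conditional mean restrictions alone. Mavroeidis, Sasaki and Welch (2015), Pesaran and Yang (2024) and Tang and Yu (2026) study heterogeneous autoregressions in short panels under other restrictions. Botosaru and Powell (2026) study moments of random coefficients. We assume a known error distribution, and in return allow a general covariance structure.

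With known variances, the NPMLE has nearly parametric regret (Jiang and Zhang, 2009; Soloff, Guntuboyina and Sen, 2025; Chen and Wu, 2026). Those rates are faster than ours but do not cover latent covariances. The rate $\log\log N/\log N$ and its moment-matching proof come from Wu and Yang (2020), who treat a scalar location mixture. Our result shows that heterogeneous dynamics and variances do not worsen it.

Theorem 1 can be read as a form of functional differencing (Bonhomme, 2012; Dhaene and Weidner, 2023) at fixed $T$. Lemma 1 adapts the analytic symbol estimates of Boutet de Monvel and Krée (1967) and Sjöstrand (1982). When means are zero, the data determine the law of $u'\Sigma(\delta_i)u$ for each $u$, which is a generalized Radon transform. Our rank condition then resembles the Bolker condition, and the uniqueness statement is close to the support theorems of Boman and Quinto (1987) and Mazzucchelli, Salo and Tzou (2023). We do not use those theorems.

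## 2 The Econometric Setup

Let $\theta=(\beta,\delta)$ range over $\Theta=\mathcal B\times\mathcal K\subset\mathbb R^{d_\beta}\times\mathbb R^{d_\delta}$, and put $d_\theta=d_\beta+d_\delta$. Write $m=m_0+X\beta$, and let $P$ be the Cholesky factor of $\Sigma$. Let $\phi(y;m,\Sigma)$ be the normal density. The likelihood and the marginal density under a prior $G$ are

$$
\ell(y\mid\theta,w)=\phi\big(y;m(\theta,w),\Sigma(\delta,w)\big),\qquad f_G(y\mid w)=\int\ell(y\mid\theta,w)\,dG(\theta).
$$

**Assumption 1.**

(i) The $e_i$ are i.i.d. $\mathcal N(0,I_T)$ and independent of $(\theta_j,W_j)_{j\le N}$.

(ii) The sets $\mathcal B$ and $\mathcal K$ and the covariate space $\mathcal W$ are compact.

(iii) The functions $m_0$, $X$ and $\Sigma$ are real for real $\delta$, holomorphic in $\delta$ on a complex neighborhood of $\mathcal K$, and jointly continuous in $(\delta,w)$. The matrix $\Sigma$ is symmetric, and positive definite on $\mathcal K\times\mathcal W$.

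For a compact set $Z\subset\mathbb R^d$, let $Z^r$ be its open $r$-neighborhood in $\mathbb C^d$. Call a function $\tau$ on $\Theta$ *admissible* if, for some $r,a>0$, it has a holomorphic extension with

$$
\|\tau\|_{r,a}:=\sup_{\beta\in\mathbb C^{d_\beta},\ \delta\in\mathcal K^r}|\tau(\beta,\delta)|\,e^{-a|\beta|^2}<\infty .
$$

Polynomials in $\beta$ with coefficients analytic in $\delta$ are admissible. So are the integrands of all prior moments and of long-run effects such as $b/(1-\rho)$.

Assumption 1 does not imply identification. Take $T=1$ and $Y\sim\mathcal N(\beta,\delta)$, with $(\beta,\delta)$ in a rectangle. The likelihood satisfies $\partial_\delta\ell=\frac12\partial_\beta^2\ell$. For any smooth $\zeta$ supported inside the rectangle, integration by parts gives

$$
\int\ell\,\big(\partial_\delta\zeta+\tfrac12\partial_\beta^2\zeta\big)\,d\theta=0 .
$$

Adding a small multiple of the bracket to the uniform density changes the prior and leaves the distribution of $Y$ unchanged.

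## 3 Identification

The following condition refers to one covariate value $w$, which we suppress.

**Assumption 2 (Rank).** There is a vector $u\in\mathbb R^T$ such that:

(i) the map $\delta\mapsto\Sigma(\delta)u$ is one-to-one on $\mathcal K$;

(ii) for every $\delta\in\mathcal K$, the $T\times d_\theta$ matrix $\big[X(\delta),\ \partial_1\Sigma(\delta)u,\ \dots,\ \partial_{d_\delta}\Sigma(\delta)u\big]$ has rank $d_\theta$.

Part (ii) implies part (i) when $\mathcal K$ is small, and also when $\Sigma$ is affine in $\delta$.

**Theorem 1.** *Let Assumption 1 hold, and let Assumption 2 hold at every point of a compact set $\mathcal W_0\subseteq\mathcal W$. For all $r,a>0$ there is a constant $C_0$ with the following property. For every $\tau$ with $\|\tau\|_{r,a}\le1$ and every $L\ge1$, there is a Borel function $g$ such that*

$$
|g|\le e^{C_0L},\qquad
\sup_{\theta\in\Theta,\ w\in\mathcal W_0}\Big|\,\mathbb E[g(Y_i,W_i)\mid\theta_i=\theta,W_i=w]-\tau(\theta)\Big|\le e^{-L}. \tag{2}
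$$

Integrating (2) against two priors and optimizing over $L$ gives, for every $w\in\mathcal W_0$,

$$
\Big|\int\tau\,d(G-G')\Big|\le C\,\|\tau\|_{r,a}\,\big\|f_G(\cdot\mid w)-f_{G'}(\cdot\mid w)\big\|_1^{1/(C_0+1)}. \tag{3}
$$

We say that the prior is *identified at $w$* in a class of priors if $G\mapsto f_G(\cdot\mid w)$ is one-to-one on that class.

**Theorem 2.** *Let Assumption 1 hold and fix $w$.*

*(i) Under Assumption 2, the prior is identified among all distributions on $\Theta$.*

*(ii) Suppose that $m_0=0$ and that $X$ is free of $\delta$ and has full column rank. Let the columns of $M$ be a basis of the orthogonal complement of the columns of $X$. Suppose that, for some $u$, the map $\delta\mapsto M'\Sigma(\delta)Mu$ is one-to-one on $\mathcal K$ with Jacobian of rank $d_\delta$. Then the prior is identified among all distributions on $\mathbb R^{d_\beta}\times\mathcal K$.*

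*(iii) Suppose that, for every $u$, the set $\{m(\theta)+\Sigma(\delta)u:\theta\in\Theta\}$ lies in an affine subspace of dimension less than $d_\theta$. Then every prior with a density bounded below on some ball in $\Theta$ is observationally equivalent to a different prior.*

If part (i) applies at almost every $w$, the joint law of $(\theta_i,W_i)$ is identified with no restriction on their dependence. Part (ii) is the counterpart of SLN's Theorem 1. It replaces finite support by a rank condition and needs no moments of $\beta_i$.

Part (iii) has two consequences when $\Theta$ has an interior. First, the order condition $T\ge d_\theta$ is necessary in every model of the form (1). Second, Assumption 2 is necessary and sufficient in *affine* models, where $m_0$ and $X$ are free of $\delta$ and $\Sigma$ is affine in $\delta$.

To verify Assumption 2, call a matrix an *increment* of $\Sigma$ if it is a difference $\Sigma(\delta)-\Sigma(\tilde\delta)$ with $\delta\ne\tilde\delta$ in $\mathcal K$, or a derivative of $\Sigma$ in a nonzero direction at a point of $\mathcal K$.

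**Proposition 1.** *Suppose that $X(\delta)$ has full column rank on $\mathcal K$ and that every increment of $\Sigma$ has rank at least $2d_\delta+\max\{d_\beta,1\}$. Then Assumption 2 holds for almost every $u$.*

### 3.1 Stationary Errors

Let $Y_i$ stack $T_0$ consecutive observations of a scalar or vector outcome. Suppose that the errors are stationary with spectral density $\mathsf N_\delta(\omega)/\mathsf Q_\delta(\omega)$. Here $\mathsf N_\delta$ is a matrix trigonometric polynomial of degree at most $q$, and $\mathsf Q_\delta$ is a positive scalar one of degree at most $p$. Their coefficients are analytic in $\delta$. This class includes ARMA errors, sums of persistent and transitory components, and vector autoregressions with feedback and measurement error.

**Proposition 2.** *Suppose that $\delta\mapsto\mathsf N_\delta/\mathsf Q_\delta$ is one-to-one on $\mathcal K$ and has nonzero derivatives in all nonzero directions. Let $X$ have full column rank.*

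*(i) Assumption 2 holds if $T_0\ge\max\{d_\beta,1\}+2d_\delta+p+q$. When $X$ is free of $\delta$, the rank condition of Theorem 2(ii) holds if $T_0\ge2d_\beta+2d_\delta+p+q+1$.*

*(ii) If the outcome is scalar and $X$ has columns $1,t,\dots,t^{d_\beta-1}$, both conditions hold when $T\ge d_\beta+p+q+1$.*

Part (i) applies to every design of full rank, though its thresholds need not be minimal. Part (ii) is sharp. A causal, invertible ARMA$(p,q)$ process in minimal form with a free innovation variance has $d_\delta=p+q+1$. If $\Theta$ has an interior, the distribution of trend and ARMA coefficients is therefore identified if and only if $T\ge d_\theta$.

### 3.2 Lagged Outcomes

Consider

$$
Y_{it}=\rho_iY_{i,t-1}+x_{it}'\beta_i+\sigma_ie_{it},\qquad t=1,\dots,T, \tag{4}
$$

with $W_i=(Y_{i0},x_{i1},\dots,x_{iT})$ and $\delta_i=(\sigma_i^2,\rho_i)$ in a compact subset of $(0,\infty)\times(-1,1)$. The initial condition need not be stationary and may be correlated with all the coefficients.

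**Proposition 3.** *In model (4), Assumption 2 holds for almost every $u$ if the regressors have rank $d_\beta\ge1$ and $T\ge d_\beta+5$. If the only regressor is a constant, it holds when $T\ge3$.*

The last threshold again equals $d_\theta$, so it cannot be lowered.

### 3.3 Non-Gaussian Errors

Tilting uses only the extreme tail of the errors, so normality can be relaxed.

**Proposition 4.** *Let the $e_{it}$ instead be i.i.d. from a known finite mixture of normal distributions in which one component has strictly the largest variance. If Assumption 2 holds for almost every $u$, then Theorem 1, Theorem 2(i) and Theorems 3 and 4 below remain valid.*

These error laws are weakly dense among all distributions on the line. They allow any degree of skewness and kurtosis.

## 4 Estimation with Unrestricted Fixed Effects

We now treat $(\theta_i,W_i)_{i\le N}$ as arbitrary fixed values. Let $G_N$ be the empirical distribution of $\theta_1,\dots,\theta_N$, and let $d_W$ be the Wasserstein distance of order one. The bounds below hold for all sufficiently large $N$.

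**Theorem 3.** *Let Assumption 1 hold, and let Assumption 2 hold at every $w\in\mathcal W$.*

*(i) Let $\|\tau\|_{r,a}\le1$, put $\gamma=1/(2C_0+2)$, and take $g$ from Theorem 1 with $L=\gamma\log N$. Then $\hat\tau=N^{-1}\sum_ig(Y_i,W_i)$ estimates $\int\tau\,dG_N$ with root mean squared error at most $2N^{-\gamma}$. The interval*

$$
\hat\tau\pm\big(1+\sqrt{2\log(2/\alpha)}\big)N^{-\gamma}
$$

*covers $\int\tau\,dG_N$ with probability at least $1-\alpha$.*

*(ii) There is an estimator $\tilde G$ with $\mathbb E\,d_W(\tilde G,G_N)\le C\log\log N/\log N$, uniformly over the fixed values.*

*(iii) Let $d_\beta\ge1$ and let $\mathcal B$ have an interior. For every estimator there is a prior $G$ such that, when the $\theta_i$ are i.i.d. $G$ and independent of the covariates, its expected distances to $G$ and to $G_N$ both exceed $c\log\log N/\log N$.*

By (ii) and (iii), arbitrary dependence between parameters and covariates costs nothing in the minimax rate. Part (i) holds for any $g$ satisfying (2). One can therefore obtain $g$ from the convex program that minimizes the worst-case bias subject to a bound on $|g|$.

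The polynomial rate in (i) cannot in general be improved to $N^{-1/2}$, however long the panel is.

**Proposition 5.** *Let $Y_{it}=\sigma_i(e_{it}+\varphi_ie_{i,t-1})$, with $(\sigma_i^2,\varphi_i)$ i.i.d. on a compact subset of $(0,\infty)\times(-1,1)$ that has an interior. For every $T\ge2$ there is $\eta>0$ such that no estimator of $\mathbb E[\varphi_i]$ has worst-case root mean squared error $O(N^{-1/2+\eta})$.*

## 5 Convergence Rate of the NPMLE and Regret

Suppose now that $(\theta_i,W_i)$ are i.i.d., with $\theta_i\sim G_*$ independent of $W_i$. Let $\hat G$ maximize $\sum_i\log f_G(Y_i\mid W_i)$ over distributions on $\Theta$.

Consider a target $\tau(\theta,y,w)$ with $\|\tau(\cdot,y,w)\|_{r,a}\le C(1+|y|)$ for some $r,a>0$. This covers each coordinate of $\theta$. It also covers the forecast $\mathbb E[Y_{i,T+1}\mid Y_i,\theta_i,W_i]$ in the Gaussian model, if Assumption 1 holds for $T+1$ periods.

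Let $\tau_i^*$ and $\hat\tau_i^{\rm EB}$ be the posterior means of $\tau(\theta_i,Y_i,W_i)$ under $G_*$ and $\hat G$. The regret under squared error loss equals $\mathbb E[N^{-1}\sum_i(\hat\tau_i^{\rm EB}-\tau_i^*)^2]$.

**Theorem 4.** *Let Assumption 1 hold, and let Assumption 2 hold on a compact set of covariate values with positive probability. There are $C,c>0$, not depending on $G_*$, such that for all large $N$,*

$$
\mathbb E\,d_W(\hat G,G_*)\le C\,\frac{\log\log N}{\log N},\qquad
\mathbb E\Big[\frac1N\sum_{i=1}^N(\hat\tau_i^{\rm EB}-\tau_i^*)^2\Big]\le CN^{-c}.
$$

*For each admissible $\tau(\theta)$, the plug-in estimator $\int\tau\,d\hat G$ also converges at a polynomial rate.*

By Theorem 3(iii), the first rate is minimax optimal when $\mathcal B$ has an interior and $d_\beta\geq 1$. In SLN's earnings application, potential experience is a linear trend and the errors are AR(1). With parameters restricted to a compact set, Proposition 2(ii) shows that four periods suffice for Theorem 4, whatever the joint distribution of the four heterogeneous parameters.

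## 6 Conclusions

A rank condition on the covariance function identifies the distribution of heterogeneous coefficients in a short panel and makes it estimable at the optimal rate. Neither finite support nor independence from the covariates is needed.

Several questions remain open. We have not shown that Assumption 2(ii) is locally necessary in curved models with $d_\theta\le T$ and a fixed design. Our polynomial exponents may be small, and we have not found their optimal values. The estimation results also require a compact parameter set and a known error distribution.

# Supplement

## S-1 Proofs

Constants $C,c>0$ may change from line to line. They do not depend on $N$, $L$, $k$, $n$ or the target function.

For $r$ small, the real part of $\Sigma(\delta)^{-1}$ is uniformly positive definite on $\mathcal K^r\times\mathcal W$, and $|m|\le C(1+|\beta|)$. Hence, for $r$ small and $a$ large,

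$$
\|\ell(y\mid\cdot,w)\|_{r,a}\le Ce^{-c|y|^2}. \tag{S.1}
$$

Decreasing $r$ or increasing $a$ can only decrease $\|\tau\|_{r,a}$. We therefore assume (S.1) and write $\|\cdot\|=\|\cdot\|_{r,a}$. For bounded $g$, put $Kg(\theta)=\int g(y)\ell(y\mid\theta,w)\,dy$. Then

$$
\|Kg\|\le C\sup|g|. \tag{S.2}
$$

In the proofs of Theorem 1 and Lemma 2 we allow $m_0$ to be complex valued, with $\ell$ given by the same formula. This is needed for Theorem 2(ii), and it does not affect (S.1) or (S.2). The functions $\tau$ and $g$ may then be complex too. In the real case, take the real part of $g$.

### S-1.1 Proofs of Main Results

**Proof of Theorem 1.** Fix $w_0\in\mathcal W_0$ and its vector $u$. Let $w$ lie in the neighborhood of $w_0$ given by Lemma 2, and put $\lambda(\delta)=u'\Sigma(\delta)u/2$. That lemma provides $\kappa\in(0,1]$ and $k_0$ with the following property. For every $\tau$ and every integer $k\ge k_0$ there is $g_k$ with

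$$
|g_k|\le e^{Ck}\|\tau\|,\qquad |Kg_k-e^{k\lambda}\tau|\le e^{k(\lambda-\kappa)}\|\tau\|\quad\text{on }\Theta. \tag{S.3}
$$

We must remove the factor $e^{k\lambda}$.

*Step 1: a polynomial cutoff.* Put $s=\kappa/16$, and choose $\vartheta\in(1/2,1)$ with $(1-\vartheta)\log(1/s)\le\kappa/8$. Define the binomial tail

$$
\chi_n(x)=\sum_{j\ge\vartheta n}\binom njx^j(1-x)^{n-j}=\sum_{\vartheta n\le k\le n}a_kx^k .
$$

Then $0\le\chi_n\le1$ on $[0,1]$ and $\sum_k|a_k|\le3^n$. Moreover,

$$
\sum_k|a_k|e^{-\kappa k}\le e^{-\kappa n/2}\sum_{i\le(1-\vartheta)n}\binom ni2^i
\le e^{-\kappa n/2}s^{-(1-\vartheta)n}(1+2s)^n\le e^{-\kappa n/4}. \tag{S.4}
$$

Fix $\eta>0$ with $e^{-\eta}>\vartheta$. Hoeffding's inequality gives $1-\chi_n\le e^{-cn}$ on $[e^{-\eta},1]$.

*Step 2: one layer.* Let $\|\tau\|\le B$ and $n\ge2k_0$, and let $t$ be within $\eta$ of the interval $[\min_{\mathcal K}\lambda,\max_{\mathcal K}\lambda]$. Put

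$$
g=\sum_ka_ke^{-kt}g_k,\qquad \tau^+=\tau-Kg .
$$

By (S.3) and (S.2), both $\sup|g|$ and $\|\tau^+\|$ are at most $Be^{Cn}$. By (S.3) and (S.4),

$$
\big|Kg-\chi_n(e^{\lambda-t})\tau\big|\le Be^{-\kappa n/4}\quad\text{on }\Theta\cap\{\lambda\le t\}.
$$

Since $|\tau|\le CB$ on $\Theta$, Step 1 gives

$$
|\tau^+|\le|\tau|+Be^{-cn}\ \text{ on }\{\lambda\le t-\eta\},\qquad
|\tau^+|\le CBe^{-cn}\ \text{ on }\{t-\eta\le\lambda\le t\}. \tag{S.5}
$$

Thus the residual becomes small on a new layer and barely changes on the lower ones.

*Step 3: iteration.* Let $t_j=\min_{\mathcal K}\lambda+j\eta$ for $j=1,\dots,J$, where $J\ge1$ is the smallest integer with $t_J\ge\max_{\mathcal K}\lambda$. This $J$ is bounded independently of $L$.

Start from $\tau_0=\tau$ and $B_0=1$. At stage $j$, apply Step 2 to $\tau_{j-1}$ with $t=t_j$ and

$$
n_j=\lceil C_1(\log B_{j-1}+L)\rceil .
$$

This produces $g^{(j)}$, a residual $\tau_j$ and a bound $B_j=B_{j-1}e^{Cn_j}$.

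For a large constant $C_1$, both error terms in (S.5) are at most $e^{-L}/J$. By induction, $|\tau_j|\le je^{-L}/J$ on $\Theta\cap\{\lambda\le t_j\}$. Also $\log B_j\le C(\log B_{j-1}+L)$, so $\log B_J\le CL$. Hence $g=\sum_jg^{(j)}$ satisfies $|g|\le e^{CL}$ and $|Kg-\tau|\le e^{-L}$ on $\Theta$.

*Step 4: covariates.* Finitely many of these neighborhoods cover $\mathcal W_0$, so one constant serves for all $w$. The map $w\mapsto\ell(\cdot\mid\theta,w)$ is uniformly continuous into $L^1$, uniformly in $\theta$. We can therefore use a single $g$ on each cell of a fine finite Borel partition of $\mathcal W_0$, at the cost of doubling the error. Replacing $L$ by $L+1$ gives (2). ∎

**Proof of Theorem 2.** *Part (i).* If $f_G=f_{G'}$ at $w$, then (3) shows that $G$ and $G'$ have the same moments. They are equal because $\Theta$ is compact.

*Part (ii).* Let $\mu$ be the difference of two observationally equivalent priors, and put $V=M'\Sigma M$. Fix $t\in\mathbb R^T$ and define a complex measure on $\mathcal K$ by

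$$
\nu_t(E)=\int_{\mathbb R^{d_\beta}\times E}e^{\mathrm it'X\beta-t'\Sigma(\delta)t/2}\,d\mu .
$$

As in SLN, evaluate the characteristic functions at $t+Ms$. This gives

$$
\int\exp\{-s'M'\Sigma(\delta)t-s'V(\delta)s/2\}\,d\nu_t(\delta)=0\quad\text{for all real }s .
$$

The integrand is the Fourier transform of $\phi(\cdot\,;\mathrm iM'\Sigma(\delta)t,V(\delta))$. So the mixture of these kernels under $\nu_t$ vanishes.

Apply Theorem 1 with $d_\beta=0$, covariance $V$ and complex mean $m_0=\mathrm iM'\Sigma t$. Letting $L\to\infty$ shows that $\nu_t$ annihilates all polynomials, so $\nu_t=0$. Dividing by the positive function $e^{-t'\Sigma t/2}$ gives $\int_{\mathbb R^{d_\beta}\times E}e^{\mathrm it'X\beta}d\mu=0$ for all $t$ and $E$. Since $X$ has full column rank, $\mu=0$.

*Part (iii).* The moment generating function given $\theta$ is $e^{\Psi_\theta(u)}$, where $\Psi_\theta(u)=u'm(\theta)+u'\Sigma(\delta)u/2$. Let $\xi_1,\dots,\xi_D$ be a basis of the span of the polynomials $\Psi_\theta-\Psi_{\tilde\theta}$, $\theta,\tilde\theta\in\Theta$.

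The gradient of $\Psi_\theta$ in $u$ is $m+\Sigma u$. By hypothesis, the Jacobian of $(\xi_1,\dots,\xi_D)$ therefore has rank less than $d_\theta$ everywhere. The algebra generated by the $\xi_j$ then has transcendence degree less than $d_\theta$. So the polynomials of degree at most $n$ in the $\xi_j$ form a space of dimension $O(n^{d_\theta-1})$.

For $\theta$ in the ball and $|\alpha|\le n$, the function $e^{-\Psi_\theta}\partial_\theta^\alpha e^{\Psi_\theta}$ belongs to this space and depends smoothly on $\theta$. There are $\binom{n+d_\theta}{d_\theta}$ such functions, so they are linearly dependent for large $n$. On a smaller ball where their rank is constant, the dependence can be chosen smoothly.

We obtain a nonzero operator $\mathcal D=\sum_\alpha a_\alpha(\theta)\partial_\theta^\alpha$ with $\mathcal De^{\Psi_\theta(u)}=0$ for all $u$. Choose a test function $\zeta$ on that ball with $\mathcal D^*\zeta\ne0$, where $\mathcal D^*$ is the formal adjoint. Then $\int e^{\Psi_\theta(u)}\mathcal D^*\zeta\,d\theta=0$ for all $u$, including $u=0$. Adding a small multiple of $\mathcal D^*\zeta$ to the prior gives a different prior with the same outcome distribution. ∎

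**Proof of Theorem 3.** *Part (i).* The bias is at most $e^{-L}=N^{-\gamma}$. The summands are independent and bounded by $e^{C_0L}=N^{1/2-\gamma}$. The variance bound and Hoeffding's inequality give the two claims.

*Part (ii).* Enclose $\Theta$ in a cube. By Jackson's theorem, a 1-Lipschitz function vanishing at the center is within $C/n$ of a polynomial of degree at most $n$. This polynomial is bounded on the cube, so the absolute values of its coefficients sum to at most $C^n$. Consequently,

$$
d_W(G,G')\le\frac Cn+C^n\max_{|\alpha|\le n}\Big|\int\theta^\alpha\,d(G-G')\Big|. \tag{S.6}
$$

For $|\alpha|\le n$ we have $\|\theta^\alpha\|\le(Cn)^n$. Estimate these moments by part (i), and let $\tilde G$ minimize the largest discrepancy from the estimates. Then $\mathbb E\,d_W(\tilde G,G_N)\le C/n+(Cn)^nN^{-\gamma}$. Take $n=\lfloor(\gamma/4)\log N/\log\log N\rfloor$.

*Part (iii).* Fix $\delta$ and restrict $\beta$ to a segment in $\mathcal B$. By Bernstein's theorem, $|x|$ is at uniform distance at least $c/n$ from the polynomials of degree $n$ on $[-1,1]$. The Hahn–Banach theorem then gives priors $G_+$ and $G_-$ on the segment whose first $n$ moments agree and for which $d_W(G_+,G_-)\ge c/n$.

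Expand $\ell$ in $\beta$, using (S.1) and Cauchy's estimate on $|\beta|\le\sqrt n$. This gives $\|f_{G_+}-f_{G_-}\|_1\le(C/\sqrt n)^n$, uniformly in $w$. For $n=\lceil5\log N/\log\log N\rceil$ the bound is at most $N^{-2}$. The two samples are then within $1/N$ in total variation, and Le Cam's two-point bound applies. Finally, $\mathbb E\,d_W(G_N,G_\pm)=O(N^{-1/2})$ on a segment. ∎

**Proof of Theorem 4.** Let $\mathbb P_N$ and $\mathbb P$ denote the sample and population averages. The average Kullback–Leibler divergence from $f_{G_*}$ to $f_{\hat G}$ is at most $2\sup_G|(\mathbb P_N-\mathbb P)\log f_G|$.

Uniformly in $G$ and $w$,

$$
-C(1+|y|^2)\le\log f_G(y\mid w)\le C,
$$

and $Y_i$ is sub-Gaussian. For $A>0$, the region $|y|^2>A\log N$ therefore contributes $O(N^{-cA})$ to the expected supremum.

On the remaining region $f_G\ge cN^{-CA}$, so the logarithm has Lipschitz constant $O(N^{CA})$. Symmetrization and the contraction inequality reduce the problem to the Rademacher average of the class $\{f_G\}$. By convexity this equals that of $\{\ell(\cdot\mid\theta,\cdot):\theta\in\Theta\}$. The latter class is uniformly bounded and Lipschitz in $\theta$, so its average is $O(N^{-1/2})$.

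Choosing $A$ small and applying Pinsker's inequality gives $\mathbb E\Delta\le CN^{-c}$, where

$$
\Delta=\int\|f_{\hat G}(\cdot\mid w)-f_{G_*}(\cdot\mid w)\|_1\,d\mathbb P(w).
$$

The integrand is at most $C\Delta$ at some $w$ in the compact set where Assumption 2 holds. By (3),

$$
\Big|\int\tau\,d(\hat G-G_*)\Big|\le C\|\tau\|\Delta^c\quad\text{for all }\tau \tag{S.7}
$$

simultaneously. This proves the claim about plug-in estimators. Combining it with (S.6), as in the previous proof, gives the Wasserstein rate.

For the regret, (S.1) shows that $\|\ell(y\mid\cdot,w)\|_{r,2a}$ and $\|\tau(\cdot,y,w)\ell(y\mid\cdot,w)\|_{r,2a}$ are bounded in $(y,w)$. Apply (S.7) in this norm. The numerator and denominator of the posterior mean each change by at most $C\Delta^c$ when $G_*$ is replaced by $\hat G$, uniformly in $(y,w)$.

Both posterior means are bounded by $C(1+|Y_i|)$. Hence

$$
|\hat\tau_i^{\rm EB}-\tau_i^*|\le CN^{CA}(\log N)\Delta^c\quad\text{when }|Y_i|^2\le A\log N .
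$$

The complementary event contributes $O(N^{-cA})$ to the regret. Taking $A$ small completes the proof. ∎

**Proof of Proposition 1.** Part (i) of Assumption 2 fails at $u$ only if $\{\Sigma(\delta)-\Sigma(\tilde\delta)\}u=0$ for some $\delta\ne\tilde\delta$. Near any such pair, some $2d_\delta+1$ rows of the difference remain linearly independent. The corresponding equations define a smooth manifold of triples $(\delta,\tilde\delta,u)$ of dimension $T-1$. Its projection onto $u$ has measure zero, and countably many neighborhoods cover all pairs.

Part (ii) fails only if $(I-\Pi_\delta)\partial_v\Sigma(\delta)u=0$ for some $\delta$ and some unit vector $v$, where $\Pi_\delta$ projects onto the columns of $X(\delta)$. The matrix $(I-\Pi_\delta)\partial_v\Sigma(\delta)$ has rank at least $2d_\delta$, while $(\delta,v)$ ranges over a manifold of dimension $2d_\delta-1$. The same argument applies. ∎

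**Proof of Proposition 2.** Put $n=p+q$. Every increment $\Delta$ of $\Sigma$ has a spectral symbol $R/Q$. Here $Q>0$ is scalar, and $R$ is a nonzero Hermitian matrix trigonometric polynomial of degree at most $n$.

*Part (i).* Choose a complex vector $b$ such that the real polynomial $R_b=b^*Rb$ is nonzero. The $T_0\times T_0$ Toeplitz matrix $H$ with symbol $R_b/Q$ is a compression of $\Delta$.

Suppose that its kernel had dimension greater than $n$. Then it would contain a vector $v\ne0$ whose last $n$ entries vanish. Pair $Hv=0$ with the shifts of $v$ by $0,\dots,n$ places and take conjugates. With $\hat v$ the Fourier transform of $v$, this gives

$$
\int e^{\mathrm ij\omega}|\hat v|^2R_b/Q\,d\omega=0\qquad\text{for }|j|\le n.
$$

Hence $\int|\hat v|^2R_b^2/Q\,d\omega=0$, a contradiction. So $\operatorname{rank}\Delta\ge T_0-n$, and $\operatorname{rank}M'\Delta M\ge T_0-n-2d_\beta$. Apply Proposition 1 to $\Sigma$, and to $M'\Sigma M$ with no regressors.

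*Part (ii).* Let $M'$ take differences of order $d_\beta$, and let $\mathbf e_1$ be the first unit vector. The matrix $M'\Delta M$ is Toeplitz, has size at least $n+1$, and has symbol $|1-e^{\mathrm i\omega}|^{2d_\beta}R/Q$. If $M'\Delta M\mathbf e_1=0$, this symbol is orthogonal to $\cos j\omega$ for $0\le j\le n$. It is then orthogonal to the even polynomial $R$, which is impossible.

Thus the condition of Theorem 2(ii) holds with $u=\mathbf e_1$. Since $M'X=0$, Assumption 2 holds with $u=M\mathbf e_1$. ∎

**Proof of Proposition 3.** The precision matrix $\Sigma^{-1}$ is tridiagonal. Its off-diagonal entries equal $-\rho/\sigma^2$, and its first $T-1$ diagonal entries equal $(1+\rho^2)/\sigma^2$. For $|\rho|<1$, these two numbers are a one-to-one function of $\delta$ with nonsingular Jacobian.

An increment of $\Sigma^{-1}$ therefore either has a nonzero constant off-diagonal, or is diagonal with at least $T-1$ nonzero entries. Its rank is at least $T-1$ in both cases. Corresponding increments of $\Sigma$ and $\Sigma^{-1}$ have equal rank. Also, $X(\delta)$ is a nonsingular matrix times the matrix of regressors. So Proposition 1 applies when $T-1\ge d_\beta+4$.

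With only a constant, take $u=\mathbf e_1$. Then $\Sigma u=\sigma^2(1,\rho,\rho^2,\dots)'$ is one-to-one in $\delta$, and $X(\delta)=(1,1+\rho,1+\rho+\rho^2,\dots)'$. The first three rows of the matrix in Assumption 2(ii) have determinant $\sigma^2(1-\rho)\ne0$. ∎

**Proof of Proposition 4.** Rescale $P$ and shift $m_0$ so that the widest component is $\mathcal N(0,1)$. The likelihood is then

$$
\sum_j\pi_j\,\phi(y;m+P\mu_j,PD_jP'),
$$

where $\mu_0=0$, $D_0=I$, and the other $D_j$ are positive diagonal matrices with $D_j\preceq I$ and $D_j\ne I$. The bound (S.1) and the Gaussian lower bound on $f_G$ continue to hold. It remains to prove (S.3).

Since $P$ is lower triangular, no coordinate of $P(\delta)'u$ vanishes on $\mathcal K$ if $u_T\ne0$ and the ratios $|u_{t+1}/u_t|$ are small. Such vectors form an open set, so one of them satisfies Assumption 2. For this $u$, there is $\kappa_2>0$ with $u'PD_jP'u/2\le\lambda-\kappa_2$ for all $j\ne0$.

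Construct $g$ as in Lemma 2 for component $0$, and divide it by $\pi_0$. In the notation of that proof, the other components contribute at most

$$
C\exp\{k(\lambda-\kappa_2)+C_2\sqrt\epsilon\,k+C\sqrt k\}.
$$

Choosing $\epsilon$ so that also $C_2\sqrt\epsilon\le\kappa_2/2$ gives (S.3), with a smaller $\kappa$. ∎

**Proof of Proposition 5.** We use the duality between two-point bounds and linear estimators described by Polyanskiy and Wu (2019).

Write $\Sigma=\gamma_0I+\gamma_1B$, where $B$ has ones next to the diagonal and zeros elsewhere. Then

$$
\varphi=\frac{2\gamma_1}{\gamma_0+\sqrt{\gamma_0^2-4\gamma_1^2}} .
$$

Let $\Sigma_0$ come from an interior parameter value. The matrix $2I+B$ is positive definite, so $0\prec\Sigma_1:=\epsilon(2I+B)\preceq\Sigma_0$ for small $\epsilon$. Put $\Sigma_s=(1-s)\Sigma_0+s\Sigma_1$ and $p_s=\phi(\cdot\,;0,\Sigma_s)$.

These matrices belong to the model for $s$ in some interval $S=[0,s_0]$. The function $\varphi(s)$ is analytic on $[0,1)$ and has a square-root singularity at $s=1$. In contrast, $s\mapsto p_s$ is bounded and holomorphic into $\mathcal H=L^2(dy/p_0)$ on a connected complex neighborhood of $[0,1]$.

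Suppose that the rate $N^{-1/2+\eta}$ is attainable. Let $\mu=\mu_+-\mu_-$ be a signed measure on $S$ with mass zero and total variation $|\mu|\le1$, and put $p_\mu=\int p_s\,d\mu$. Complete $\mu_+$ and $\mu_-$ to priors by adding the same mass at $s=0$. The chi-squared divergence between the two mixtures is at most $2\|p_\mu\|_{\mathcal H}^2$.

Le Cam's bound with $N$ of order $\|p_\mu\|_{\mathcal H}^{-2}$ gives $|\int\varphi\,d\mu|\le C\|p_\mu\|_{\mathcal H}^{1-2\eta}$. By homogeneity and $|\mu(S)|\le\|p_\mu\|_{\mathcal H}$, every signed measure on $S$ satisfies

$$
\Big|\int\varphi\,d\mu\Big|\le Ce^{2\eta j}\|p_\mu\|_{\mathcal H}+Ce^{-(1-2\eta)j}|\mu|,\qquad j\ge1 .
$$

The Hahn–Banach theorem now gives $h_j\in\mathcal H$, of norm at most $Ce^{2\eta j}$, such that $F_j(s)=\langle p_s,h_j\rangle_{\mathcal H}$ is within $Ce^{-(1-2\eta)j}$ of $\varphi$ on $S$. By the two-constants theorem,

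$$
|F_{j+1}-F_j|\le Ce^{(2\eta-\vartheta)j}
$$

on a fixed neighborhood of $[0,1]$, where $\vartheta>0$ does not depend on $\eta$. If $2\eta<\vartheta$, the limit of the $F_j$ continues $\varphi$ holomorphically through $s=1$. This is a contradiction. ∎

### S-1.2 Inversion Lemmas (Theorem 1)

The first lemma corrects the bias in a normal model with small noise whose covariance is an analytic function of the mean.

**Lemma 1.** *Let $Z\subset\mathbb R^T$ be compact, $\varrho\in(0,1]$ and $A\ge1$. There are $\kappa_1,k_1>0$ with the following property. Let $S$ and $F$ be holomorphic on $Z^{4\varrho}$, where $S$ is a symmetric matrix with $|S|\le A$ and $F$ is a scalar with $|F|\le B$. For each $k\ge k_1$ there is a Borel function $h$ on $\mathbb R^T$, vanishing outside $Z^{2\varrho}$ and bounded by $2B$, such that*

$$
\Big|\int h(v)\,\phi(v;z,S(z)/k)\,dv-F(z)\Big|\le Be^{-\kappa_1k}
$$

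*for every $z\in Z^\varrho$ at which $S(z)$ is real, $S(z)\succeq I/A$ and $|\operatorname{Im}z|\le A/\sqrt k$.*

**Proof.** Take $B=1$, write $|\cdot|_t$ for the supremum norm on $Z^t$, and use the convention $0^0=1$.

*Step 1: a formal inverse.* For $j\ge1$, let $\mathbf i=(a_1,b_1,\dots,a_j,b_j)$ range over $\{1,\dots,T\}^{2j}$. Put $S_{\mathbf i}=\prod_lS_{a_lb_l}$ and $\partial_{\mathbf i}=\prod_l\partial_{a_l}\partial_{b_l}$. Define $B_0=B_0^\dagger=I$ and

$$
B_j\psi=\frac1{2^jj!}\sum_{\mathbf i}S_{\mathbf i}\,\partial_{\mathbf i}\psi,\qquad
B_j^\dagger\psi=\frac{(-1)^j}{2^jj!}\sum_{\mathbf i}\partial_{\mathbf i}(S_{\mathbf i}\psi).
$$

For a polynomial $\psi$, the Gaussian moment formula reads $\int\psi(v)\phi(v;z,S(z)/k)\,dv=\sum_jk^{-j}B_j\psi(z)$. We need to invert this series.

Cauchy's estimate and $(2j)!/j!\le(2j)^j$ give, for $0<s<t\le3\varrho$,

$$
|B_j^\dagger\psi|_{t-s}\le(Cj/s^2)^j|\psi|_t .
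$$

Let $R_j=\sum_{l=0}^jB_lB_{j-l}^\dagger$. By the binomial theorem,

$$
R_j\psi(z)=\frac1{2^jj!}\sum_{\mathbf i}\partial_{\mathbf i}^{\,v}\Big[\psi(v)\prod_{l=1}^j\{S_{a_lb_l}(z)-S_{a_lb_l}(v)\}\Big]_{v=z},
$$

where the derivatives act on $v$. For $z\in Z^{t-s}$ and $|v-z|<s$, each factor in braces is at most $Cs$. Cauchy's estimate therefore gives the stronger bound

$$
|R_j\psi|_{t-s}\le(Cj/s)^j|\psi|_t. \tag{S.8}
$$

Define $F_0=F$ and $F_n=-\sum_{j=1}^nR_jF_{n-j}$. Then $F_n$ is a signed sum of the $2^{n-1}$ terms $R_{j_1}\cdots R_{j_l}F$ with $j_1+\dots+j_l=n$ and all $j_i\ge1$. Starting from $t=3\varrho$, apply (S.8) to the $i$th factor with $s=\varrho j_i/(2n)$. This gives $|F_n|_{5\varrho/2}\le(Cn)^n$.

Now put $\psi_n=\sum_{j=0}^nB_j^\dagger F_{n-j}$. Then

$$
\psi_0=F,\qquad|\psi_n|_{2\varrho}\le(Cn)^n,\qquad
\sum_{j=0}^nB_j\psi_{n-j}=\sum_{j=0}^nR_jF_{n-j}=0\quad(n\ge1). \tag{S.9}
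$$

*Step 2: truncation.* Let $J=\lfloor\epsilon k\rfloor$, and put $h=\sum_{n\le J}k^{-n}\psi_n$ on $Z^{2\varrho}\cap\mathbb R^T$ and $h=0$ elsewhere. For small $\epsilon$, (S.9) gives $|h|\le\sum_n(C\epsilon)^n\le2$.

Fix $z$ as in the statement. The function $\psi_n$, extended by zero, differs from its Taylor polynomial of degree $2j+1$ at $z$ by at most

$$
|\psi_n|_{2\varrho}\,(C|v-z|)^{2j+2}
$$

at every real $v$. For $|v-z|\le\varrho/2$ this is Cauchy's remainder bound. For larger $|v-z|$, it follows by bounding the function and the polynomial separately.

Since $k|\operatorname{Im}z|^2\le A^2$, we have $|\phi(v;z,S(z)/k)|\le C\phi(v;\operatorname{Re}z,S(z)/k)$. Hence $\int|v-z|^{2j+2}|\phi|\,dv\le(C(j+1)/k)^{j+1}$. The Taylor polynomial integrates to $\sum_{l\le j}k^{-l}B_l\psi_n(z)$.

Take $j=J-n$ and sum over $n$. By (S.9), the main terms add up to $F(z)$. The remainders add up to at most

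$$
\sum_{n\le J}\Big(\frac{Cn}k\Big)^n\Big(\frac{C(J-n+1)}k\Big)^{J-n+1}\le(J+1)\Big(\frac{C(J+1)}k\Big)^{J+1}.
$$

For small $\epsilon$ and large $k$, this is at most $e^{-(J+1)}\le e^{-\epsilon k}$. ∎

**Lemma 2.** *Let Assumption 1 hold, and let Assumption 2 hold at $w_0$ with vector $u$. There are $\kappa,k_0,C>0$ and a neighborhood of $w_0$ such that, for every $w$ in that neighborhood, every $\tau$ with $\|\tau\|<\infty$ and every $k\ge k_0$, some function $g_k$ satisfies (S.3).*

**Proof.** Take $\|\tau\|=1$.

*Step 1: recovering $\theta$ from the tilted mean.* Define

$$
\Phi_0(b,\delta)=X(\delta,w_0)b+\Sigma(\delta,w_0)u,\qquad \Xi=\{0\}\times\mathcal K,\qquad Z=\Phi_0(\Xi).
$$

By Assumption 2, $\Phi_0$ is one-to-one on the compact set $\Xi$ and has an injective differential there. It therefore embeds a real neighborhood of $\Xi$ as a real-analytic submanifold of $\mathbb R^T$.

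Composing the nearest-point projection onto this submanifold with the inverse of $\Phi_0$ gives a real-analytic left inverse $\pi_0$ near $Z$. It extends holomorphically to a complex neighborhood of $Z$. For some small $s\le\min\{r,1\}$, the set $\Phi_0(\Xi^s)$ is relatively compact in that neighborhood, and $\pi_0\circ\Phi_0$ is the identity on $\Xi^s$.

Now put

$$
\Phi(b,\delta)=X(\delta,w)b+\Sigma(\delta,w)u+m_0(\delta,w)/\sqrt k .
$$

For $k$ large and $w$ near $w_0$, the map $\pi_0\circ\Phi$ is uniformly close to the identity on $\Xi^s$. By the contraction mapping theorem, it has a holomorphic inverse defined on $\Xi^{s/2}$ with values in $\Xi^s$.

Choose $\varrho\in(0,1]$ with $\pi_0(Z^{4\varrho})\subset\Xi^{s/2}$. Then

$$
\pi=(\pi_0\circ\Phi)^{-1}\circ\pi_0:\ Z^{4\varrho}\to\Xi^s
$$

is holomorphic, and $\varrho$ does not depend on $k$ or $w$. Write $\pi(z)=(b(z),\delta(z))$, so that $|b(z)|\le1$. For $\theta\in\Theta$, the point

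$$
z_\theta=\Sigma(\delta)u+m(\theta)/\sqrt k=\Phi(\beta/\sqrt k,\delta)
$$

satisfies $z_\theta\in Z^\varrho$, $|\operatorname{Im}z_\theta|\le C/\sqrt k$ and $\pi(z_\theta)=(\beta/\sqrt k,\delta)$. Here we increase $k$ and shrink the neighborhood of $w_0$ if necessary.

*Step 2: preparing the target.* Let $\epsilon\in(0,1)$, $k\ge1/\epsilon$ and $n=\lfloor\epsilon k\rfloor$. Put $\tau_k=\tau e^{-\sqrt k\,u'm}$, and let $\bar\tau_k$ be its Taylor polynomial of degree $n$ in $\beta$ at zero.

For $\delta\in\mathcal K^r$ and $|\beta|\le\sqrt{\epsilon k}$, we have $|\tau_k|\le e^{C\sqrt\epsilon\,k}$, with $C$ independent of $\epsilon$. By Cauchy's estimate, the term of degree $j$ in $\beta$ is at most $e^{C\sqrt\epsilon\,k}(|\beta|/\sqrt{\epsilon k})^j$. It follows that

$$
|\bar\tau_k|\le(n+1)\,\epsilon^{-n/2}e^{C\sqrt\epsilon\,k}\le e^{C_2\sqrt\epsilon\,k}\qquad\text{for }|\beta|\le\sqrt k,\ \delta\in\mathcal K^r,
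$$

with $C_2$ independent of $\epsilon$. Since $\mathcal B$ is bounded, we also have

$$
|\bar\tau_k-\tau_k|\le2e^{C\sqrt\epsilon\,k}\big(C/\sqrt{\epsilon k}\big)^{n+1}\le e^{-k}\qquad\text{on }\Theta,
$$

once $k$ exceeds a threshold depending on $\epsilon$.

*Step 3: tilting.* Apply Lemma 1 with

$$
S(z)=\Sigma(\delta(z)),\qquad F(z)=\bar\tau_k\big(\sqrt k\,b(z),\delta(z)\big),\qquad B=e^{C_2\sqrt\epsilon\,k}.
$$

Its constant $\kappa_1$ does not depend on $\epsilon$, so we may fix $\epsilon$ with $C_2\sqrt\epsilon\le\kappa_1/2$. Define

$$
g_k(y)=e^{\sqrt k\,u'y}\,h(y/\sqrt k).
$$

Since $h$ is supported in a fixed bounded set, $|g_k|\le e^{Ck}$. Completing the square gives

$$
e^{\sqrt k\,u'y}\phi(y;m,\Sigma)=e^{k\lambda+\sqrt k\,u'm}\,\phi\big(y;m+\sqrt k\,\Sigma u,\Sigma\big).
$$

Therefore

$$
Kg_k(\theta)=e^{k\lambda+\sqrt k\,u'm}\int h(v)\,\phi\big(v;z_\theta,\Sigma(\delta)/k\big)\,dv .
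$$

We have $S(z_\theta)=\Sigma(\delta)$ and $F(z_\theta)=\bar\tau_k(\theta)$. By Lemma 1 and Step 2, the integral is within $e^{-\kappa_1k/2}+e^{-k}$ of $\tau_k(\theta)$. Hence

$$
|Kg_k-e^{k\lambda}\tau|\le e^{k\lambda+C\sqrt k}\big(e^{-\kappa_1k/2}+e^{-k}\big)\quad\text{on }\Theta .
$$

This proves (S.3) with $\kappa=\min\{\kappa_1,1\}/4$ and $k_0$ large. ∎
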